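\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\begin{document}

\title{On 2-connected graphs without cycles of length 2 modulo $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked how many edges a graph can have if it avoids all cycle lengths in one residue class. Bai, Chu, Li, Park and Ryu completed the answer for $2$-connected graphs and moduli at most $4$. They conjectured that, for every $k\ge3$ and large $n$, a $2$-connected $n$-vertex graph with no cycle of length $2$ modulo $2k$ has at most $\binom k2+k(n-k)+1$ edges, with equality only for $K_k\vee(K_2\cup(n-k-2)K_1)$. We prove this conjecture for every $k\ge3$. We also show that minimum degree $k+1$ forces such a cycle in every large $2$-connected graph. This is best possible for every $k$, and halves the known bound $2k-1$. Both results rest on a structure theorem for arbitrary large graphs, which also shows that every large $3$-connected graph without a $K_{3,t}$-minor has a cycle of length $2$ modulo any prescribed integer.
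\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $n(G)$ and $e(G)$ count the vertices and edges of $G$. A cycle whose length is congruent to $\ell$ modulo $q$ is an $(\ell\bmod q)$-cycle, and $\mathcal C_{\ell\bmod q}$ is the family of these cycles. We write $ex(n,\mathcal C_{\ell\bmod q})$ for the largest size of an $n$-vertex graph containing none of them, and $ex_2(n,\mathcal C_{\ell\bmod q})$ for the same maximum over $2$-connected graphs.

Bollob\'as \cite{Bol} proved the conjecture of Burr and Erd\H{o}s \cite{Erd} that $ex(n,\mathcal C_{\ell\bmod q})$ is linear in $n$ whenever the residue class contains an even number. Erd\H{o}s then asked for its exact value. The answer is known for $q=3$ \cite{BLPZ,CS,DKOT,Sai} and for $q=4$ \cite{GLMX,Gyo}, and Sudakov and Verstra\"ete \cite{SV} determined it up to a constant factor for $3\le\ell<q$.

For the residue $2$, the parity of the modulus matters. When $q\ge3$ is odd, Bai, Grzesik, Li and Prorok \cite{BGLP} showed that $K_{q,n-q}$ is extremal for $n\ge2q$. When $q=2k$, Gao, Li, Ma and Xie \cite{GLMX} conjectured the bound $(2k+1)(n-1)/2$, attained when all blocks are copies of $K_{2k+1}$, and proved it for $k=2$. This would follow from a conjecture of Verstra\"ete \cite{Ver} on consecutive even cycle lengths; see \cite{Lin} and, for large $k$, the recent preprint \cite{EG}. Under a degree condition, the work of Liu and Ma \cite{LM} and of Gao, Huo, Liu and Ma \cite{GHLM} was sharpened in \cite{BGLP,LMZ}. For even moduli it gives the following.

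\begin{theorem}[Bai, Grzesik, Li and Prorok \cite{BGLP}]\label{thm:old}
For $k\ge2$, every $2$-connected graph with at least $2k+2$ vertices and minimum degree at least $2k-1$ has an $(\ell\bmod 2k)$-cycle for every even $\ell$.
\end{theorem}

Graphs built from many cliques have cut-vertices, so the $2$-connected problem has a different answer. Chu, Park and Ryu \cite{CPR} solved it for $(0\bmod4)$-cycles. Bai, Chu, Li, Park and Ryu \cite{BCLPR} solved the two cases with $q\le4$ that remained, and made a conjecture for all larger even moduli. Put
\[
\Gamma_{n,k}=K_k\vee\bigl(K_2\cup(n-k-2)K_1\bigr),\qquad f(n,k)=\binom k2+k(n-k)+1 .
\]

\begin{conjecture}[Bai, Chu, Li, Park and Ryu \cite{BCLPR}]\label{conj}
If $k\ge3$ and $n$ is large, then $ex_2(n,\mathcal C_{2\bmod 2k})=f(n,k)$, and $\Gamma_{n,k}$ is the extremal graph.
\end{conjecture}

Our main theorem confirms it.

\begin{theorem}\label{thm:main}
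For every $k\ge3$ there is $n_0$ such that, for $n\ge n_0$, every $2$-connected $n$-vertex graph $G$ without $(2\bmod 2k)$-cycles satisfies $e(G)\le f(n,k)$. Equality holds if and only if $G\cong\Gamma_{n,k}$.
\end{theorem}

Together with \cite{BCLPR,BGLP}, this determines $ex_2(n,\mathcal C_{2\bmod q})$ for every $q\ge3$ and all large $n$. It also strengthens, for large $n$, the theorem of Woodall \cite{Woo} and Kopylov \cite{Kop} that more than $f(n,k)$ edges force a cycle of length at least $2k+2$ in a $2$-connected graph: the same number of edges forces one of the lengths $2k+2,4k+2,6k+2,\dots$.

The main step is a degree theorem.

\begin{theorem}\label{thm:deg}
For all $k\ge3$ and $C\ge0$ there is $N(k,C)$ with the following property. If a $2$-connected graph $G$ has a subgraph $H$ on at least $N(k,C)$ vertices, all but at most $C$ of which have degree at least $k+1$ in $H$, then $G$ has a $(2\bmod 2k)$-cycle.
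\end{theorem}

Thus, for the residue $2$ and large graphs, the bound $2k-1$ in Theorem~\ref{thm:old} can be replaced by $k+1$. The graph $K_{k,n-k}$ shows that this is best possible, and graphs whose blocks are copies of $K_{2k+1}$ show that $2$-connectivity is needed.

Theorem~\ref{thm:deg} is derived from a statement about arbitrary graphs. An \emph{end block} is a block containing at most one cut-vertex, and its \emph{inner vertices} are those that are not cut-vertices. Let $b(F)$ be the number of end blocks of $F$. A \emph{lobe} is a nonempty connected vertex set with at most two neighbors outside it. A single vertex counts as a path.

\begin{theorem}\label{thm:str}
Let $m$ and $t$ be positive integers. Every sufficiently large graph $F$ has one of the following:
\begin{itemize}
\item[$(a)$] two disjoint paths with at least $m$ edges between them;
\item[$(b)$] a set $X$ of at most $2m^4+1$ vertices with $b(F-X)>t$;
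\item[$(c)$] $t$ disjoint lobes.
\end{itemize}
\end{theorem}

Outcome $(a)$ gives the desired cycle by the pigeonhole principle. In the other outcomes, the path theorem of \cite{GHLM,COY} can be applied in two different places, which accounts for the factor two gained over Theorem~\ref{thm:old}. The use of complete bipartite subgraphs to lengthen paths goes back to \cite{LM}, and the enlargement of $2$-connected subgraphs by ears is a standard device. The closest result to Theorem~\ref{thm:str} that we know is the theorem of Lyngsie and Merker \cite{LyM} that large $3$-connected cubic graphs contain all cycle lengths modulo an odd integer.

\subsection*{Organization}

Section~\ref{sec:ext} describes the extremal graph. Section~\ref{sec:tools} states the known results that we use and three lemmas. The theorems and the lemmas are proved in Section~\ref{sec:proofs}. Section~\ref{sec:end} gives a consequence for $3$-connected graphs and an open problem.

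\section{The extremal graph}\label{sec:ext}

An \emph{$S$-path} is a path with two distinct ends in $S$ and no other vertex in $S$. An edge \emph{touches} a set if it has an end in it. From now on $k\ge3$.

\begin{fact}\label{fa:gamma}
Let $n\ge2k+2$, and let $S$ be the vertex set of the $K_k$ in $\Gamma_{n,k}$. Then $\Gamma_{n,k}$ is $2$-connected, has $f(n,k)$ edges, and has no $(2\bmod 2k)$-cycle. Two vertices of $S$ are joined by paths of lengths $1,\dots,2k-1$. Any other two vertices are joined by paths of all lengths modulo $2k$.
\end{fact}

\begin{proof}
Between consecutive vertices of $S$, a path or cycle has length $1$ or $2$, except that one such segment may have length $3$ by using the $K_2$. All these choices can be made freely. Hence cycles have length at most $2k+1$, and two vertices of $S$ are joined as claimed. In the same way, a vertex of $S$ and a vertex outside $S$ are joined by paths of lengths $1,\dots,2k$, and so are the two vertices of the $K_2$. Any other pair is joined by paths of lengths $2,\dots,2k+1$.
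\end{proof}

\begin{fact}\label{fa:rung}
Let $q\ge2$. If two disjoint paths are joined by more than $q^2$ edges, then there is a $(2\bmod q)$-cycle. If one of the paths is a single vertex, then more than $q$ edges suffice.
\end{fact}

\begin{proof}
Two of the edges have their ends at congruent positions modulo $q$ on each path. With the two subpaths between them, they form such a cycle.
\end{proof}

\begin{fact}\label{fa:hub}
Let $G$ have no $(2\bmod 2k)$-cycle, let $S$ be a set of $k$ vertices, and let $T$ be the set of their common neighbors. If $|T|\ge3k$, then every $S$-path of even length has length $2$ modulo $2k$, and $G[T]$ has at most one edge.
\end{fact}

\begin{proof}
An $S$-path $P$ misses a vertex of $S$, so it contains at most $2k$ vertices of $T$ by Fact~\ref{fa:rung}. It can therefore be closed into a cycle by paths of lengths $2,4,\dots,2k-2$. This gives the first assertion. Two adjacent edges in $G[T]$ would give an $S$-path of length $4$, and two disjoint ones would give a cycle of length $2k+2$.
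\end{proof}

\section{Some results needed in our proofs}\label{sec:tools}

A family of paths is \emph{admissible} if their lengths are at least $2$ and form an arithmetic progression with difference $1$ or $2$. The following theorem is due to Gao, Huo, Liu and Ma \cite{GHLM} when there is no exceptional vertex $z$.

\begin{theorem}[Chiba, Ota and Yamashita \cite{COY}]\label{thm:adm}
Let $s\ge1$, and let $x,y,z$ be vertices of a graph $G$ of order at least $4$, with $x\ne y$. If $G+xy$ is $2$-connected and every vertex outside $\{x,y,z\}$ has degree at least $s+1$, then $G$ has $s$ admissible $(x,y)$-paths.
\end{theorem}

\begin{lemma}\label{lem:bip}
A bipartite graph has a $(2\bmod 2k)$-cycle if either
\begin{itemize}
\item[$(1)$] it is $2$-connected and all but at most two vertices have degree at least $k+1$; or
\item[$(2)$] for some $s\ge2$, it has at most $s+3$ vertices and more than $ks$ edges.
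\end{itemize}
\end{lemma}

\begin{proof}
For (1), apply Theorem~\ref{thm:adm} with $xy$ an edge and with the vertices of small degree among $x,z$. This gives cycles of $k$ consecutive even lengths. For (2), we may assume that there are $s+3$ vertices. Suppose that no subgraph has minimum degree at least $k+1$. If $s+3\ge2k$, deleting vertices of degree at most $k$ until $2k$ remain shows that there are at most $k(s+3-k)\le ks$ edges. If $s+3<2k$, there are at most $\lfloor(s+3)^2/4\rfloor\le ks$ edges. So such a subgraph exists, and (1) applies to one of its end blocks.
\end{proof}

\begin{theorem}[Kakimura, Kawarabayashi and Marx \cite{KKM}]\label{thm:kkm}
Let $A$ and $Z$ be disjoint vertex sets of a graph. Either there are $s$ disjoint $A$-paths, each containing a vertex of $Z$, or some set of at most $2s-2$ vertices meets all such paths.
\end{theorem}

\begin{theorem}[Oporowski, Oxley and Thomas \cite{OOT}]\label{thm:oot}
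For every $r\ge3$, every sufficiently large $3$-connected graph has the wheel with $r$ spokes or $K_{3,r}$ as a minor.
\end{theorem}

\begin{theorem}[Mader \cite{Mad}]\label{thm:mader}
Let $C$ be a cycle in a $2$-connected graph $G$. If $G-e$ is not $2$-connected for any edge $e$ of $C$, then some vertex of $C$ has degree $2$ in $G$.
\end{theorem}

We use Menger's theorem and the following properties of a $2$-connected graph freely. Deleting a chord of a cycle preserves $2$-connectivity. Any two vertices are joined by a path through any prescribed third vertex. If $G+xy$ is $2$-connected and $G$ is not bipartite, then $G$ has $(x,y)$-paths of both parities. Finally, for every edge $xy$ there is an \emph{$st$-numbering} \cite{LEC}: a linear order with $x$ first and $y$ last in which every other vertex has an earlier and a later neighbor.

The next three lemmas are proved in Subsections~\ref{sub:path}--\ref{sub:heavy}. Their proofs use only the results above.

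\begin{lemma}\label{lem:path}
For all $m,t\ge1$ there is $N$ with the following property. If $b(F-X)\le t$ whenever $|X|\le2m^4$, and $Z\subseteq V(F)$ has at least $N$ vertices, then some path of $F$ contains $m$ vertices of $Z$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
For all $k\ge3$ and $h$ there is $s$ with the following property. Let $X$ be a set of at most $h$ vertices of a graph $G$, and let $L$ be a connected subgraph of $G-X$. Suppose that $L$ has $s$ end blocks $B$ such that some inner vertex of $B$ has a neighbor in $X$, and every inner vertex $v$ of $B$ satisfies $d_B(v)+|N_G(v)\cap X|\ge k+1$. Then $G$ has a $(2\bmod 2k)$-cycle.
\end{lemma}

\begin{lemma}\label{lem:heavy}
Let $G$ be a $2$-connected $n$-vertex graph without $(2\bmod 2k)$-cycles. Let $S$ be a set of $k$ vertices whose common neighbors form an independent set of size at least $3k$. Then at most $k(n-k)$ edges touch $V(G)\setminus S$.
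\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound is Fact~\ref{fa:gamma}. Let $n$ be large, and let $G$ be a $2$-connected $n$-vertex graph without $(2\bmod 2k)$-cycles such that $e(G)\ge f(n,k)>kn-k^2$.

\begin{claim}
$G$ contains $K_{k,3k}$.
\end{claim}

\begin{proof}
Repeatedly delete a vertex of degree at most $k$, and call its neighbors at that moment its \emph{parents}. By Theorem~\ref{thm:deg}, fewer than $N_0=N(k,0)$ vertices remain at the end. By counting edges, at most $k^2+\binom{N_0}2$ deleted vertices have fewer than $k$ parents. Let $X_0$ consist of these vertices and those that remain. Then $|X_0|\le C$ for some $C=C(k)$.

For $v\notin X_0$, let $H_v$ be the subgraph traced by starting at $v$ and passing repeatedly to parents, stopping on reaching $X_0$. Every vertex of $H_v$ outside $X_0\cup\{v\}$ has $k$ parents in $H_v$ and is itself a parent there, so it has degree at least $k+1$. Theorem~\ref{thm:deg} gives $n(H_v)<N_1=N(k,C+1)$.

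Obtain $X_{i+1}$ from $X_i$ by adding every vertex outside $X_i$ whose parents all lie in $X_i$. If $v\notin X_i$, then $H_v$ has more than $i$ vertices, so $X_{N_1}=V(G)$. If $G$ had no $K_{k,3k}$, we would have $|X_{i+1}|\le|X_i|+3k\binom{|X_i|}k$ for all $i$, which would bound $n$ in terms of $k$.
\end{proof}

Let $S$ be the side of size $k$ of this subgraph, and let $T$ be the set of all common neighbors of $S$. By Fact~\ref{fa:hub}, $G[T]$ has at most one edge. Such an edge is a chord of a $4$-cycle, so Lemma~\ref{lem:heavy} applies after deleting it. Therefore $e(G)\le\binom k2+k(n-k)+1$, and equality holds. In particular $S$ is a clique and $G[T]$ has one edge, so $G[S\cup T]\cong\Gamma_{k+|T|,k}$.

Suppose that $R=V(G)\setminus(S\cup T)$ is nonempty. By Fact~\ref{fa:gamma}, every $(S\cup T)$-path through $R$ has both ends in $S$ and length $2$ modulo $2k$. Since $G$ is $2$-connected, there is no edge between $R$ and $T$. Hence exactly $k|R|$ edges touch $R$.

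Let $R'$ be the set of vertices of $R$ with at most one neighbor in $S$. No $S$-path through $R$ has length $3$ or $4$. It follows that $R\setminus R'$ is independent, and that each vertex of $R'$ has at most one neighbor outside $R'$. Each vertex of $R\setminus R'$ has at most $k-1$ neighbors in $S$, so $R'$ is nonempty and at least $k|R'|$ edges touch it. Thus $e(G[R'])\ge2|R'|$, and $G[R']$ has a subgraph of minimum degree at least $3$. Join an end block of this subgraph to $S$ by two disjoint paths. Theorem~\ref{thm:adm} now gives two $S$-paths through $R$ whose lengths differ by $1$ or $2$, a contradiction. So $R=\emptyset$ and $G\cong\Gamma_{n,k}$. \qed

\subsection{Proof of Theorem~\ref{thm:deg}}

Suppose that $G$ has no $(2\bmod 2k)$-cycle. Call a vertex of $H$ \emph{exceptional} if its degree in $H$ is at most $k$. We may assume that $H$ has no isolated vertex, and that no proper $2$-connected subgraph of $G$ contains $H$. Obtain $F$ from $G$ by suppressing all vertices of degree $2$ outside $H$. We identify paths and cycles of $F$ with those of $G$, and always measure their lengths in $G$.

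Call the edges of $F$ outside $H$ \emph{new}. By the minimality of $G$, the graph $F$ is simple, and deleting any new edge destroys its $2$-connectivity. So no new edge is a chord of a cycle. By Theorem~\ref{thm:mader}, the new edges form a forest. Since vertices outside $H$ have degree at least $3$ in $F$, counting leaves shows that
\begin{equation}\label{eq:three}
\text{a nonempty connected subset of $V(F)\setminus V(H)$ has at least three neighbors in $F$.}
\end{equation}
Apply Theorem~\ref{thm:str} to $F$ with $m=4k^2+5$ and with $t$ sufficiently large in terms of $k$ and $C$.

\begin{case}
Two disjoint paths are joined by $m$ edges.
\end{case}

Among any five of these edges, three have their ends in weakly monotone order on both paths, and the middle one is then a chord of a cycle. So at most four are new. More than $4k^2$ are edges of $H$, contrary to Fact~\ref{fa:rung}.

\begin{case}\label{ca:blocks}
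There is a set $X$ with $|X|\le2m^4+1$ and $b(F-X)>t$.
\end{case}

We may assume that one component $L_0$ of $F-X$ has at least $\sqrt t/(2m^4+1)$ end blocks. Indeed, otherwise $F-X$ has more than $\sqrt t$ components, and we remove from $X$ a vertex adjacent to the largest number of them.

If no inner vertex of an end block of $L_0$ lies in $H$, then its inner vertices have at least two neighbors in $X$ by \eqref{eq:three}. Two such blocks cannot share two of these neighbors, as the new edges form a forest. So all but $\binom{|X|}2+C$ end blocks $E$ of $L_0$ have an inner vertex in $H$ and no exceptional inner vertex. We consider only these blocks.

Let $L$ be a minimal connected subgraph of $L_0$ containing all vertices and edges of $H$ that lie in $L_0$. Each $E$ contains an end block $B_E$ of $L$ whose inner vertices are inner vertices of $E$. By minimality, these vertices belong to $H$, and $B_E$ is a single edge or a subgraph of $H$. Each of them has all its $H$-edges in $B_E$ or to $X$. Apply Lemma~\ref{lem:blocks} to the subgraph of $G$ corresponding to $L$. It shows that, for all but a bounded number of the blocks $E$, every inner vertex of $B_E$ has degree at least $k+1$ in $B_E$.

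Consider such a block $E$, with cut-vertex $c_E$. It is $2$-connected and has an inner vertex with a neighbor in $X$. By Menger's theorem there are two disjoint paths, from $B_E$ to $c_E$ and from $B_E$ to some $x_E\in X$, that lie in $E$ apart from the last edge of the second. By Theorem~\ref{thm:adm}, there are $k$ admissible $(c_E,x_E)$-paths with interiors in $E$.

Choose three blocks with the same $x_E$, the same first length modulo $2k$, and the same difference. Two of their cut-vertices are joined by a path of even length, possibly zero, in a spanning tree of $L_0$. This path contains no inner vertex of an end block. Combining it with the admissible paths in these two blocks gives cycles of $k$ consecutive even lengths, a contradiction.

\begin{case}
There are $t$ disjoint lobes.
\end{case}

Each lobe is adjacent to at most two others, so we can choose three pairwise nonadjacent lobes without exceptional vertices. Let $Q$ be one of them, with neighbors $p,q$. We show that $F[Q\cup\{p,q\}]$ has $k$ admissible $(p,q)$-paths, and has $(p,q)$-paths of both parities.

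By \eqref{eq:three}, some component $K$ of $H\cap F[Q\cup\{p,q\}]$ meets $Q$. Suppose first that $K$ has an end block $B$ in which all but at most one vertex have degree at least $k+1$. Then we join $p$ and $q$ to $B$ by disjoint paths. Otherwise $K$ is a chain of blocks from $p$ to $q$. It is not a path, so we take a $2$-connected block $B$ of the chain and join $p$ and $q$ to $B$ along the chain. In both cases Theorem~\ref{thm:adm} applies in $B$ and gives the admissible paths. By Lemma~\ref{lem:bip}(1), $B$ is not bipartite, which gives both parities.

Contract each of the three lobes to a vertex of degree $2$. The resulting graph is $2$-connected. Taking a cycle through two of these vertices and a $2$-fan from the third, we see that they lie either on one cycle or on the three different paths of a theta subgraph.

If the admissible paths of some lobe have difference $2$, take a cycle through it and a second lobe, and adjust the parity in the second. This gives $k$ consecutive even cycle lengths. So all three differences are $1$. A cycle through all three lobes now gives $3k-2\ge2k$ consecutive lengths. In a theta subgraph, the shortest options for two of its paths have the same parity, and we get $2k-1$ consecutive lengths starting with an even one. In either case there is a $(2\bmod 2k)$-cycle, a contradiction. \qed

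\subsection{Proof of Theorem~\ref{thm:str}}

We first treat $3$-connected graphs of bounded degree.

\begin{claim}\label{cl:bounded}
For all $\Delta$ and $r$, every sufficiently large $3$-connected graph $J$ of maximum degree at most $\Delta$ has two disjoint paths with $r$ edges between them.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:oot}, $J$ has two disjoint connected vertex sets with arbitrarily many edges, and hence a large matching, between them. In a tree of bounded degree with many marked vertices, some path is joined to many marked vertices by disjoint, possibly trivial, paths. To see this, take the minimal subtree containing the marked vertices, suppress its unmarked vertices of degree $2$, and choose a longest path. Applying this on each side in turn, we find disjoint paths $P,P'$ joined by many disjoint paths.

Add at most two edges to close $P$ and $P'$ into cycles, and call the resulting graph $J^+$. Choose disjoint sets $A\supseteq V(P)$ and $B\supseteq V(P')$ that induce $2$-connected subgraphs of $J^+$, with $|A|+|B|$ maximum. A component of $J^+-(A\cup B)$ would have two neighbors in $A$ or two in $B$, and a path through it would enlarge that set. So $A$ and $B$ partition the vertex set, and there is a large matching $M$ between them.

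For nonempty $X\subseteq A$, every end block of $J^+[A]-X$ has an inner vertex adjacent to $X$. Hence there are at most $(\Delta+1)|X|$ such blocks, and the same holds for $B$. By Lemma~\ref{lem:path}, a path in $J^+[A]$ meets many edges of $M$. By the same lemma, a path in $J^+[B]$ meets $4r$ of those edges. Deleting the added edges splits each path into at most two parts, and some two parts are joined by $r$ edges.
\end{proof}

Suppose that $(b)$ and $(c)$ fail. If a vertex $v$ has sufficiently large degree in terms of $m$ and $t$, then Lemma~\ref{lem:path}, applied to $F-v$ and $Z=N(v)$, gives $(a)$. So the maximum degree of $F$ is bounded in terms of $m$ and $t$.

Take a maximal family of disjoint inclusion-minimal lobes. It has fewer than $t$ members. Let $Y$ consist of one vertex from each member together with all neighbors of the members, so $|Y|\le3t$. Every lobe meets $Y$. Otherwise some minimal lobe $Q$ misses $Y$. It meets a member of the family and misses the neighbors of that member. So $Q$ lies inside the member and hence equals it, which is impossible.

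It follows that adding all missing edges inside $Y$ makes $F$ $3$-connected. Apply Claim~\ref{cl:bounded} with $r=9t^2(m+1)$, and delete the added edges. Each of the two paths splits into at most $3t$ parts, and at most $9t^2$ edges between the paths are lost. Some two parts give $(a)$. \qed

\subsection{Proof of Lemma~\ref{lem:path}}\label{sub:path}

Suppose that no path contains $m$ vertices of $Z$.

\begin{claim}\label{cl:cover}
If $|X|\le2m^4$, then $Z\setminus X$ is covered by at most $tm$ blocks of $F-X$.
\end{claim}

\begin{proof}
Root each component of $F-X$ at a vertex. There are at most $t$ roots. Mark a block if it contains a vertex of $Z$ other than its vertex nearest the root. The blocks are covered by at most $t$ chains, each going from a root to an end block. A path along a chain can pick up a different vertex of $Z$ in each marked block, so each chain has at most $m-1$ marked blocks. The marked blocks and one block for each root cover $Z\setminus X$.
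\end{proof}

\begin{claim}\label{cl:ears}
For every cycle $C$, some set of at most $2m^3-2$ vertices meets all $V(C)$-paths containing a vertex of $Z\setminus V(C)$.
\end{claim}

\begin{proof}
Otherwise Theorem~\ref{thm:kkm} gives $m^3$ disjoint such paths. Delete an edge of $C$ to obtain a path $P$. The ends of each of the $m^3$ paths determine an interval of $P$. If $m$ intervals are disjoint, we reroute $P$ through the corresponding paths. Otherwise $m^2$ intervals share an edge of $P$. Cut $P$ at this edge. By the Erd\H{o}s--Szekeres theorem, $m$ of the paths have their ends in monotone order on both parts, and we traverse them in a zigzag. In both cases we get a path with $m$ vertices of $Z$.
\end{proof}

For $j=0,\dots,m$ we construct a set $X_j$ with $|X_j|\le2m^3j$, a block $B_j$ of $F-X_j$, and a path $P_j$, with the following properties. The path $P_j$ meets $B_j$ exactly in its last vertex $v_j$, the path $P_j-v_j$ contains at least $j$ vertices of $Z$, and $|Z\cap V(B_j)|$ tends to infinity with $N$. For $j=m$ this is a contradiction. For $j=0$, take $X_0=\emptyset$, a block given by Claim~\ref{cl:cover}, and any one of its vertices.

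Suppose that $j<m$ and the objects with index $j$ have been found. Choose a cycle $C$ in $B_j$ through $v_j$ and a vertex $z\in Z\setminus\{v_j\}$. It contains fewer than $m$ vertices of $Z$. Let $Y$ be given by Claim~\ref{cl:ears}. By Claim~\ref{cl:cover}, a block $B'$ of $F-X_j-Y$ contains many vertices of $(Z\cap V(B_j))\setminus V(C)$. It is $2$-connected and lies in $B_j$. By the choice of $Y$, it has at most one vertex on $C$.

Put $X_{j+1}=X_j\cup Y\cup(V(B')\cap V(C))$. By Claim~\ref{cl:cover} again, a block $B_{j+1}$ of $F-X_{j+1}$ contains many vertices of $Z\cap V(B')$. It lies in $B'$ and misses $C$. There are two disjoint paths from $C$ to $B_{j+1}$ in $B_j$, and one of them starts at a vertex $u\ne v_j$. Extend $P_j$ along an arc of $C$ from $v_j$ to $u$ that contains $z$, and then along this path. The result is $P_{j+1}$. \qed

\subsection{Proof of Lemma~\ref{lem:blocks}}

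Suppose that $G$ has no $(2\bmod 2k)$-cycle. Call the cut-vertex $r$ of an end block $B$ its \emph{root}. The \emph{type} of $B$ records three sets, with all lengths taken modulo $2k$:
\begin{itemize}
\item the pairs $(N_G(u)\cap X,\ell)$ such that $u$ is an inner vertex and $B$ has an $(r,u)$-path of length $\ell$;
\item the triples $(x,y,\mu)$ such that there is an $X$-path from $x$ to $y$ of length $\mu$ with interior in $B$;
\item the same triples for paths with interior in $B-r$.
\end{itemize}
The number of types is bounded in terms of $k$ and $h$. Fix a spanning tree of $L$. If $s$ is large, we can select $k+1$ of the given blocks that have the same type, whose roots are all equal or all distinct, and whose roots are at even distances in the tree.

Let $B_1,B_2$ be two selected blocks whose roots are closest in the tree, and let $R$ be the tree path between their roots, of length $2\lambda\ge0$. The path $R$ contains no inner vertex of a selected block. If the roots are distinct, it misses the other selected blocks entirely. Put $a=1-\lambda$, and let $B$ be a selected block with root $r$.

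Let $\sigma\ge1$ be the largest number of neighbors in $X$ of an inner vertex of $B$. Suppose that $u$ attains this maximum and that $B$ has an $(r,u)$-path of length $\ell$. Take corresponding paths in $B_1$ and $B_2$. Join their roots by $R$. For $1\le j\le\min\{\sigma,k\}$, join their other ends through $j$ vertices of $N_G(u)\cap X$ and $j-1$ inner vertices of other selected blocks. The resulting cycle has length $2\lambda+2\ell+2j$ modulo $2k$. Hence
\begin{equation}\label{eq:mirror}
\ell+j\not\equiv a\pmod k\qquad(1\le j\le\min\{\sigma,k\}).
\end{equation}
So $\sigma<k$, and therefore $B$ is $2$-connected.

Add to $B$ a vertex $x^*$ adjacent to all inner vertices that have $\sigma$ neighbors in $X$. Every inner vertex now has degree at least $k+2-\sigma$. By Theorem~\ref{thm:adm}, there are $k+1-\sigma$ admissible $(r,x^*)$-paths. If $\sigma\ge2$, the corresponding numbers $\ell+j$ include $k$ consecutive integers, contrary to \eqref{eq:mirror}. Thus $\sigma=1$, and we have $k$ admissible paths from $r$ to $X$. If $k$ were odd, their lengths would cover all residues modulo $k$, again contrary to \eqref{eq:mirror}. So $k\ge4$.

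For $x\in X$ with a neighbor in $B-r$, let $A_x\subseteq\mathbb Z_{2k}$ be the set of lengths of $(r,x)$-paths with nonempty interior in $B-r$. Using $B_1$, $B_2$ and $R$, we see that $2a\notin A_x+A_x$. By Theorem~\ref{thm:adm}, $A_x$ contains the lengths of $k-1$ admissible paths. Their difference is $1$, since otherwise $A_x+A_x$ would contain all even residues. As $a,a+k\notin A_x$, the set $A_x$ contains one of
\[
I^+=\{a+1,\dots,a+k-1\},\qquad I^-=\{a-1,\dots,a-k+1\}.
\]
It then misses the other, so $A_x=I^+$ or $A_x=I^-$. Call $x$ \emph{positive} or \emph{negative} accordingly. Both kinds occur, because our $k$ admissible paths from $r$ to $X$ have distinct lengths modulo $2k$.

Let $x$ be positive and $y$ negative. Consider an $(x,y)$-path of length $\mu$ whose interior lies in $B-r$ or, when the roots are distinct, in $B$. Take its counterpart in a third selected block, and combine it with $R$ and with paths in $B_1$ and $B_2$. Since $I^++I^-=\{2a-k+2,\dots,2a+k-2\}$, we must have $\mu\equiv k-1,k$ or $k+1$. Two counterparts form a cycle of length $2\mu$ modulo $2k$, which excludes $k+1$. Thus
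\begin{equation}\label{eq:mu}
\mu\equiv k-1\ \text{ or }\ k\pmod{2k}.
\end{equation}

Suppose that the roots are distinct. Take inner vertices adjacent to $x$ and to $y$; they differ since $\sigma=1$. By Theorem~\ref{thm:adm}, they are joined in $B$ by $k-1\ge3$ admissible paths, contrary to \eqref{eq:mu}.

So the roots are equal. Then $\lambda=0$ and $I^+=\{2,\dots,k\}$. As $2\notin I^-$, no neighbor of $r$ in $B$ has a negative neighbor. Join $r$ to all inner vertices with a negative neighbor, and add a vertex $x^+$ adjacent to all inner vertices with a positive neighbor. Every inner vertex now has degree at least $k+1$, so there are $k$ admissible $(r,x^+)$-paths. Each has its length in $I^+$: by definition if its first edge is in $B$, and by \eqref{eq:mu} otherwise. This is impossible, since $|I^+|=k-1$. \qed

\subsection{Proof of Lemma~\ref{lem:heavy}}\label{sub:heavy}

Call a pair $(Q,U)$ of disjoint vertex sets \emph{heavy} if $Q\cap S=\emptyset$, more than $k|Q|$ edges of $G[Q\cup U]$ touch $Q$, and one of the following holds:
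\begin{itemize}
\item $U=S$; or
\item $|U|=2$, and $G-Q$ has two disjoint paths from $U$ to $S$, each meeting $S$ only in its last vertex. We fix such paths and call them the \emph{legs}.
\end{itemize}
If the lemma fails, then $(V(G)\setminus S,S)$ is heavy. Choose a heavy pair with $|Q|$ minimum and, subject to this, $|U|$ minimum. Let $J$ be the graph on $Q\cup U$ formed by the edges touching $Q$. Degrees and neighbors are taken in $J$. For $K\subseteq Q$, let $J_K$ be formed by the edges of $J$ touching $K$.

\begin{claim}\label{cl:min}
Let $K\subseteq Q$ be nonempty.
\begin{itemize}
\item[$(1)$] $e(J_K)>k|K|$. In particular, every vertex of $Q$ has degree at least $k+1$.
\item[$(2)$] $K$ has at least three neighbors, unless $K=Q$ and $|U|=2$, in which case it has two.
\item[$(3)$] If $K$ has at most three neighbors, then $J_K$ is not bipartite.
\end{itemize}
\end{claim}

\begin{proof}
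Part (1) holds because $(Q\setminus K,U)$ is not heavy.

Suppose that $K$ has at most one neighbor. By (1), $J_K$ has a block $B$ with $e(B)>k(n(B)-1)$, and $B$ has at most one vertex in $S$. Join $B$ to $S$ by two disjoint paths in $G$, one of them trivial if $B$ meets $S$. If $U'$ is the set of their ends in $B$, then $(V(B)\setminus U',U')$ is a smaller heavy pair. So every nonempty subset of $Q$ has at least two neighbors. If $K$ has exactly two, Menger's theorem therefore joins them to $U$ by disjoint paths in $J-K$. Then $(K,N(K))$ is heavy, and (2) follows.

In (3), we have $|K|\ge2$ by (1), so Lemma~\ref{lem:bip}(2) applies.
\end{proof}

Color the vertices of $U$ with $0$ if $U=S$, and with the parities of their legs if $|U|=2$. A path with colored ends is \emph{balanced} if its length is congruent modulo $2$ to the sum of their colors. By Fact~\ref{fa:hub},
\begin{equation}\label{eq:rigid}
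\text{all balanced $U$-paths in $J$ have the same length modulo $2k$.}
\end{equation}

\begin{claim}\label{cl:w}
There is a vertex $w\in Q$ of degree at least $5$ such that, if $U=S$, then $w$ has at most one neighbor in $U$, and if $|U|=2$, then $J-w$ has a balanced $U$-path.
\end{claim}

\begin{proof}
Suppose that $U=S$, and call a vertex of $Q$ \emph{rich} if it has at least two neighbors in $S$. There is no $S$-path of length $4$, so each vertex of $Q$ has at most one rich neighbor in $Q$. Two adjacent rich vertices are not both adjacent to all of $S$. Hence at most $k$ edges per rich vertex lie within $S$ and the rich vertices, and the set $Q'$ of non-rich vertices is nonempty. If $|U|=2$, put $Q'=Q$. In both cases, each vertex of $Q'$ has at most two neighbors outside $Q'$. If all of them had degree at most $4$, then $e(J_{Q'})\le3|Q'|$, contrary to Claim~\ref{cl:min}(1). So some vertex of $Q'$ has degree at least $5$. This settles the case $U=S$.

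Now let $U=\{u,v\}$. Heaviness gives $|Q|\ge3$. By Claim~\ref{cl:min}(2), $J-w+uv$ is $2$-connected for every $w\in Q$. So it suffices to find $w$ of degree at least $5$ with $J-w$ not bipartite.

At most one vertex $w\in Q$ leaves $J-w$ bipartite. Indeed, suppose that $w$ and $w'$ both do, and let $K$ be a component of $J-\{w,w'\}$ meeting $Q$. Each of $w,w'$ has neighbors in only one side of $K$, so the edges touching $K$ form a bipartite graph. If $K$ contains at most one of $u,v$, then $K\cap Q$ contradicts Claim~\ref{cl:min}(3). Otherwise $K$ is the only component, by Claim~\ref{cl:min}(2). Then $J$, without the possible edge $ww'$, contradicts Lemma~\ref{lem:bip}(2) with $s=|Q|-1$.

We are therefore done unless $Q$ has just one vertex $w$ of degree at least $5$, and $J-w$ is bipartite. Then $k=3$, and all vertices of $K=Q\setminus\{w\}$ have degree $4$. As $e(J_K)\ge3|K|+2$, at least $2|K|+4$ edges join $K$ to $\{u,v,w\}$. Let $A$ and $A'$ be the sets of vertices of $K$ with three and with at most one neighbor in $\{u,v,w\}$, respectively. Then $|A|\ge|A'|+4$. The fourth neighbor of a vertex of $A$ lies in $A'$, because $J-w$ has no triangle. So two vertices $a_1,a_2\in A$ have a common neighbor $z\in A'$. With two further vertices $a_3,a_4\in A$, we obtain the $8$-cycle $za_1ua_3va_4wa_2z$, a contradiction.
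\end{proof}

Fix such a vertex $w$. Start with the edgeless colored graph $D$ on $U$. As long as $J-w$ has a balanced $V(D)$-path with nonempty interior, add it to $D$ and extend the coloring properly along it. Let $D$ be the final graph. Adding all edges inside $U$ makes $D$ $2$-connected. So any two vertices of $D$ are joined to $U$ by disjoint paths in $D$, and every vertex of $D-U$ lies on a $U$-path in $D$. By \eqref{eq:rigid},
\begin{equation}\label{eq:ears}
\text{balanced $V(D)$-paths with the same ends have the same length modulo $2k$.}
\end{equation}

\begin{claim}\label{cl:span}
$V(D)=V(J)\setminus\{w\}$.
\end{claim}

\begin{proof}
Otherwise let $K$ be a component of $J-V(D)-w$. If $K$ had three neighbors in $D$, two of them would be joined by a balanced path through a spanning tree of $K$. So by Claim~\ref{cl:min}(2), the neighbors of $K$ are $w$ and two vertices $p,q$ of $D$. No $(p,q)$-path through $K$ is balanced. By Claim~\ref{cl:min}(2), $J_K-w+pq$ is $2$-connected, so $J_K-w$ is bipartite. Let $K_0,K_1$ be the sides of $K$. By Claim~\ref{cl:min}(3), $w$ has neighbors in both.

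The component of $J-\{p,q\}$ containing $w$ meets $D$. Otherwise Claim~\ref{cl:min}(2) would give $|U|=2$ and $V(D)=U$, contrary to the choice of $w$. So there is a path $P$ from $w$ to $V(D)\setminus\{p,q\}$ that misses $K$ and meets $D$ only in its last vertex.

Let $J^0$ consist of the edges inside $K$, those from $w$ to $K_0$, and those from $p$ to $K$. Let $J^1$ consist of the edges inside $K$, those from $w$ to $K_1$, and those from $q$ to $K$. Both graphs are bipartite. Since the $(p,q)$-paths through $K$ are not balanced, we may name the sides so that every $(w,p)$-path of $J^0$, and every $(w,q)$-path of $J^1$, forms a balanced $V(D)$-path with $P$.

One of $J^0,J^1$ omits at most $|K|$ edges of $J_K$. This holds for $J^0$ if the neighbors of $q$ in $K$ lie in $K_0$, and for $J^1$ if those of $p$ lie in $K_1$. In the remaining case the two graphs omit at most $2|K_1|$ and $2|K_0|$ edges, respectively. By symmetry, assume that $e(J^0)>2|K|=2n(J^0)-4$. A bipartite graph of order at least $4$ with this many edges has a subgraph of minimum degree at least $3$. Let $B$ be an end block of such a subgraph. By Theorem~\ref{thm:adm}, any two vertices of $B$ are joined by two paths whose lengths differ by $2$.

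If $B$ contains $w$ or $p$, then $w$ and $p$ are joined to $B$ by disjoint paths in $J^0$, because $K$ is connected. Otherwise $V(B)\subseteq K$, and Claim~\ref{cl:min}(2) and Menger's theorem give three disjoint paths in $J_K$ from $B$ to $w$, $p$ and $q$. The path to $w$ lies in $J^0$ or in $J^1$, and we keep the path to $p$ or to $q$ accordingly. In all cases we get two balanced $V(D)$-paths with the same ends whose lengths differ by $2$, contrary to \eqref{eq:ears}.
\end{proof}

By Claims~\ref{cl:w} and~\ref{cl:span}, $w$ has three neighbors $a,b,c$ of the same color in $D$. Every $U$-path using only edges of $D$ and $wa,wb,wc$ is balanced.

Suppose that two of these neighbors, say $a$ and $b$, lie in different components of $D-U$. Take $U$-paths in $D$ through $a$ and through $b$, with ends $x,y$ and $x',y'$, named so that $x\ne x'$ and $y\ne y'$. Using $awb$, we can recombine their halves into an $(x,x')$-path and a $(y,y')$-path. The total length increases by $4$. This contradicts \eqref{eq:rigid}, since $2k>4$.

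So those of $a,b,c$ outside $U$ lie in one component $K$ of $D-U$. Split $U$ into two parts, each with a neighbor in $K$ in the graph $D$, and identify the parts to vertices $y_1,y_2$. The graph obtained on $K\cup\{y_1,y_2\}$, with the edge $y_1y_2$ added, is $2$-connected. The vertices $a,b,c$ remain distinct, by the choice of $w$. Take an $st$-numbering from $y_1$ to $y_2$, and suppose that $a<b<c$. Choose increasing paths $P_a$ and $P_b$ from $y_1$ to $a$ and $b$, and increasing paths $P'_b$ and $P'_c$ from $b$ and $c$ to $y_2$. Then
\[
P_a\,w\,P'_c,\qquad P_b\,P'_b,\qquad P_a\,w\,P'_b,\qquad P_b\,w\,P'_c
\]
all correspond to balanced $U$-paths. The total length of the last two exceeds that of the first two by $2$. This contradicts \eqref{eq:rigid} and completes the proof. \qed

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:str} needs no degree condition, so it also applies to sparse graphs.

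\begin{corollary}
For all $q\ge2$ and $r\ge3$, every sufficiently large $3$-connected graph without a $K_{3,r}$-minor has a $(2\bmod q)$-cycle. In particular, this holds for $3$-connected planar graphs.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:str} to the graph $F$ with $m=q^2+1$ and $t$ large. A lobe of a $3$-connected graph misses at most two vertices, so $(c)$ is impossible. In outcome $(b)$ we may assume, as in Case~\ref{ca:blocks}, that one component of $F-X$ has many end blocks. The inner vertices of each such block have at least two neighbors in $X$, so $r$ of the blocks share two of these neighbors. Contracting their sets of inner vertices, and the rest of the component, gives a $K_{3,r}$-minor. Thus $(a)$ holds, and Fact~\ref{fa:rung} applies.
\end{proof}

Our method uses the residue $2$ in an essential way, through Fact~\ref{fa:rung}, and the value of $n_0$ that it gives is very large. Some lower bound on $n$ is necessary in Theorem~\ref{thm:main}. Joining $n-2k$ new vertices to the same two vertices of $K_{2k}$ gives a $2$-connected graph of circumference $2k+1$, which has more than $f(n,k)$ edges when $n$ is close to $2k$ and $k\ge4$. We expect that Kopylov's bound \cite{Kop} holds in its full range.

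\begin{conjecture}
For $k\ge3$ and $n\ge2k+2$,
\[
ex_2(n,\mathcal C_{2\bmod 2k})=\max\left\{\binom{2k}2+2(n-2k),\ f(n,k)\right\}.
\]
\end{conjecture}

\begin{thebibliography}{99}
\small
\bibitem{BCLPR} Y. Bai, H. Chu, B. Li, B. Park and H. Ryu, On 2-connected graphs without cycles of length 1 modulo 3, arXiv:2606.02356.
\bibitem{BGLP} Y. Bai, A. Grzesik, B. Li and M. Prorok, Cycle lengths in graphs of given minimum degree, arXiv:2511.03085.
\bibitem{BLPZ} Y. Bai, B. Li, Y. Pan and S. Zhang, On graphs without cycles of length 1 modulo 3, arXiv:2503.03504.
\bibitem{Bol} B. Bollob\'as, Cycles modulo $k$, \emph{Bull. London Math. Soc.} 9 (1977), 97--98.
\bibitem{CS} G. Chen and A. Saito, Graphs with a cycle of length divisible by three, \emph{J. Combin. Theory Ser. B} 60 (1994), 277--292.
\bibitem{COY} S. Chiba, K. Ota and T. Yamashita, Minimum degree conditions for the existence of a sequence of cycles whose lengths differ by one or two, \emph{J. Graph Theory} 103 (2023), 340--358.
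\bibitem{CPR} H. Chu, B. Park and H. Ryu, On 2-connected graphs avoiding cycles of length 0 modulo 4, arXiv:2507.12798.
\bibitem{DKOT} N. Dean, A. Kaneko, K. Ota and B. Toft, Cycles modulo 3, DIMACS Technical Report, 1991.
\bibitem{Erd} P. Erd\H{o}s, Some recent problems and results in graph theory, combinatorics and number theory, \emph{Proc. Seventh Southeastern Conf. on Combinatorics, Graph Theory and Computing} (1976), 3--14.
\bibitem{EG} The Erd\H{o}s--Gallai bound for consecutive even cycle lengths, preprint, arXiv:2608.27404.
\bibitem{GHLM} J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} (2022), 7615--7653.
\bibitem{GLMX} J. Gao, B. Li, J. Ma and T. Xie, On two cycles of consecutive even lengths, \emph{J. Graph Theory} 106 (2024), 225--238.
\bibitem{Gyo} E. Gy\H{o}ri, B. Li, N. Salia, C. Tompkins, K. Varga and M. Zhu, On graphs without cycles of length 0 modulo 4, arXiv:2312.09999.
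\bibitem{KKM} N. Kakimura, K. Kawarabayashi and D. Marx, Packing cycles through prescribed vertices, \emph{J. Combin. Theory Ser. B} 101 (2011), 378--381.
\bibitem{Kop} G. N. Kopylov, On maximal paths and cycles in a graph, \emph{Dokl. Akad. Nauk SSSR} 234 (1977), 19--21.
\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, An algorithm for planarity testing of graphs, in \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967, 215--232.
\bibitem{Lin} J. Lin, Size conditions for admissible or consecutive even cycles in graphs, arXiv:2603.27975.
\bibitem{LM} C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 66--95.
\bibitem{LMZ} Y. Luo, J. Ma and Z. Zhao, Dean's conjecture and cycles modulo $k$, arXiv:2601.13552.
\bibitem{LyM} K. S. Lyngsie and M. Merker, Cycle lengths modulo $k$ in large 3-connected cubic graphs, \emph{Adv. Comb.} (2021), Paper 3.
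\bibitem{Mad} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, \emph{Arch. Math.} 23 (1972), 219--224.
\bibitem{OOT} B. Oporowski, J. Oxley and R. Thomas, Typical subgraphs of 3- and 4-connected graphs, \emph{J. Combin. Theory Ser. B} 57 (1993), 239--257.
\bibitem{Sai} A. Saito, Cycles of length 2 modulo 3 in graphs, \emph{Discrete Math.} 101 (1992), 285--289.
\bibitem{SV} B. Sudakov and J. Verstra\"ete, The extremal function for cycles of length $\ell$ mod $k$, \emph{Electron. J. Combin.} 24 (2017), P1.7.
\bibitem{Ver} J. Verstra\"ete, Extremal problems for cycles in graphs, in \emph{Recent Trends in Combinatorics}, Springer, 2016, 83--116.
\bibitem{Woo} D. R. Woodall, Maximal circuits of graphs I, \emph{Acta Math. Acad. Sci. Hungar.} 28 (1976), 77--80.
\end{thebibliography}

\end{document}
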